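\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Independence from the finite braid groups]{Noncommutative independence\\ from the finite braid groups $\Bset_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 20F36, 60G09}
\keywords{Braidability, spreadability, finite de Finetti theorem, noncommutative conditional independence, Burau representation}

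\begin{abstract}
Gohm and K\"ostler proved that an infinite braidable sequence of noncommutative random variables is spreadable and therefore conditionally independent. We extend their theorem to sequences of finite length $n$, with errors which do not depend on the algebras involved. Disjoint sets $I,J$ of variables are conditionally independent up to an error of the optimal order $\sqrt{|I||J|}/n$. Moreover, the distribution of $k$ variables is within $C^k/n$ in norm of that of an infinite, exactly independent sequence. For mixed moments of order $d$ we obtain the bound $Cd^2k^2/n$. The approximating state need not be faithful, and we show that within the original class of random sequences no uniform approximation exists. We also show that, for every $n\ge3$, braidability lies strictly between exchangeability and spreadability, already for classical random variables.
\end{abstract}
\maketitle
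\tableofcontents

\section*{Introduction and main results}

The main theorem of Gohm and K\"ostler \cite{GK} states that, for an infinite sequence of noncommutative random variables,
\[
\text{exchangeable}\Rightarrow\text{braidable}\Rightarrow\text{spreadable}
\Rightarrow\text{independent over the tail algebra}.
\]
The last implication is K\"ostler's extended de Finetti theorem \cite{Ko}. Later, Evans, Gohm and K\"ostler described spreadability by semi-cosimplicial objects and asked whether it implies braidability \cite{EGK,EGK2}; see \cite{ADR} for a variant of this question. Del Vecchio and Rossi extended the de Finetti theorem to non-faithful states \cite{DR}. These results concern infinite sequences. Here we ask what remains if only the group $\Bset_n$ acts.

The prototype of an answer is the theorem of Diaconis and Freedman \cite{DF}: any $k$ out of $n$ exchangeable classical variables are within $k^2/n$, in variation norm, of a conditionally i.i.d.\ sequence. There are finite de Finetti theorems for symmetric states on tensor products \cite{KR,CKMR} and for quantum exchangeable sequences \cite{Cu}. Each assumes at least exchangeability. The classical proof, sampling with replacement, is of no use for braidable sequences, because it forgets the order of the variables and their mixed moments depend on that order. Even classical finite spreadable sequences need not be exchangeable, see \cite{Ka}; for approximate decompositions in that setting see \cite{DTV}.

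We use the framework of \cite{GK}. A \emph{probability space} $(\cA,\varphi)$ is a von Neumann algebra with separable predual, together with a faithful normal state. Put $[n]=\{0,\dots,n-1\}$. A \emph{random sequence of length $n$} is a family of state-preserving embeddings $\iota_i\colon(\cA_0,\varphi_0)\to(\cA,\varphi)$, $i\in[n]$, whose ranges admit $\varphi$-preserving conditional expectations. We write $\cA_I=\bigvee_{i\in I}\iota_i(\cA_0)$. The \emph{distribution} of the sequence is the family of its mixed moments $\varphi(\iota_{i_1}(a_1)\cdots\iota_{i_d}(a_d))$. The sequence is \emph{exchangeable} if these are unchanged under injective relabellings of the indices which occur, and \emph{spreadable} if they are unchanged under increasing relabellings. Increasing always means strictly increasing.

\begin{Definition}
A random sequence of length $n$ is \emph{braidable} if there is a representation $\rho$ of $\Bset_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ by $\varphi$-preserving automorphisms of $\cA$ with
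\[
\iota_i=\rho(\sigma_i\cdots\sigma_1)\iota_0\quad(1\le i<n),\qquad
\rho(\sigma_i)\iota_0=\iota_0\quad(2\le i<n).
\]
\end{Definition}

A finite sequence has no tail algebra, and the fixed point algebra of $\rho$ is not a substitute (Remark \ref{rem:fixed}). We condition on the second half of the sequence. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are recalled in Appendix \ref{app}.

\begin{Theorem}\label{thm:A}
Given a random sequence of length $n\ge2$, let $E$ be the conditional expectation onto the algebra generated by its last $\lfloor n/2\rfloor$ variables. Consider the conditions:
\begin{enumerate}
\item[(a)] the sequence is exchangeable and generates $\cA$;
\item[(b)] it is braidable;
\item[(c)] it is spreadable;
\item[(d)] for all disjoint sets $I,J$ among the first $\lceil n/2\rceil$ indices with $|I|+|J|\le n/8$, and all $x\in\cA_I$, $y\in\cA_J$,
\[
\|E(x^*y)-E(x^*)E(y)\|_1\le 96\,\frac{\sqrt{|I||J|}}{n}\,\|x\|_2\|y\|_2 .
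\]
\end{enumerate}
Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). For no $n$ and no nonempty $I,J$ can $96$ be replaced by a number below $1$, even under (a). For $n\ge3$ neither of the first two implications can be reversed, even for commutative $\cA$ and up to equality in distribution.
\end{Theorem}

Letting $n\to\infty$ gives back the theorem of \cite{GK}, see Remark \ref{rem:limit}. A full counterpart of \cite{DF} should do more, and produce an infinite sequence nearby which is exactly independent.

\begin{Definition}
An \emph{independent model} consists of unital normal embeddings $\kappa_i\colon\cA_0\to\cM$, $i\in\Nset_0$, into a von Neumann algebra, a normal conditional expectation $E$ from $\cM$ onto a subalgebra $\cN$, and a normal state $\psi=\psi\circ E$, such that:
\begin{enumerate}
\item[(M1)] the moments $E(\kappa_{i_1}(a_1)b_1\cdots b_{d-1}\kappa_{i_d}(a_d))$, with $b_j\in\cN$, are unchanged under increasing relabellings of the indices;
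\item[(M2)] $E(xy)=E(x)E(y)$ whenever $x\in\cN\vee\bigvee_{i\in I}\kappa_i(\cA_0)$, $y\in\cN\vee\bigvee_{j\in J}\kappa_j(\cA_0)$ and $I\cap J=\emptyset$.
\end{enumerate}
\end{Definition}

Such a sequence is spreadable, stationary and full $\cN$-independent in the sense of \cite{GK}, but $\psi$ is not required to be faithful. We denote by $\varphi^{(k)}$ and $\psi^{(k)}$ the states which the first $k$ variables induce on the $k$-fold unital free product C*-algebra of $\cA_0$.

\begin{Theorem}\label{thm:B}
Let a spreadable (for instance, braidable) sequence of length $n$ be given, and let $2\le k\le n$.
\begin{enumerate}
\item[(i)] Put $\varepsilon=72k\cdot120^k/n$. There is an independent model with
\[
\psi^{(k)}\ge(1-\varepsilon)\varphi^{(k)},\qquad\text{and hence}\qquad\|\psi^{(k)}-\varphi^{(k)}\|\le2\varepsilon .
\]
\item[(ii)] There is an independent model such that, for all $d$, all contractions $a_1,\dots,a_d\in\cA_0$ and all $i_1,\dots,i_d\in[n]$ taking at most $k$ values,
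\[
\big|\psi(\kappa_{i_1}(a_1)\cdots\kappa_{i_d}(a_d))-\varphi(\iota_{i_1}(a_1)\cdots\iota_{i_d}(a_d))\big|\le352\,\frac{d^2k^2}{n}.
\]
\end{enumerate}
In both parts the order $1/n$ is optimal.
\end{Theorem}

We do not know the best dependence on $k$ and $d$. In particular we leave open whether (i) holds with a polynomial in $k$. Noncommutative models are needed in (i) even if the given sequence is classical (Example \ref{ex:burau}).

One would like the approximating sequence to be a random sequence in the strict sense above. This is impossible, at any rate of convergence.

\begin{Theorem}\label{thm:C}
There is a constant $c_0>0$ with the following property. For every $n\ge2$ there is a braidable sequence of length $n$, with $\varphi$ a trace and $\cA_0$ finite dimensional, which differs from every infinite spreadable random sequence defined on $(\cA_0,\varphi_0)$ by at least $c_0$ in some mixed moment of at most four contractions in the first two variables.
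\end{Theorem}

Section \ref{sec:sym} treats the first two implications of Theorem \ref{thm:A} and sets up the Hilbert spaces used later. Section \ref{sec:shuffle} contains the basic estimate: an inner product hardly depends on how two disjoint sets of indices are interlaced. From it we deduce (c) $\Rightarrow$ (d). The two models of Theorem \ref{thm:B} are built in Sections \ref{sec:norm} and \ref{sec:poly}. Section \ref{sec:ex} provides the examples for all claims of optimality and strictness, and proves Theorem \ref{thm:C}.

\section{Distributional symmetries of finite sequences}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:A}, (a) $\Rightarrow$ (b) $\Rightarrow$ (c)]
The arguments are those of \cite{GK}. Under (a), permuting the indices defines $\varphi$-preserving automorphisms of $\cA$, since $\varphi$ is faithful. Composing with $\Bset_n\to\mathbb S_n$ gives (b).

Under (b) we have $\rho(\sigma_j)\iota_{j-1}=\iota_j$. We also have $\rho(\sigma_j)\iota_i=\iota_i$ for $i\notin\{j-1,j\}$. Indeed, $\sigma_j$ commutes with $\sigma_i\cdots\sigma_1$ if $j>i+1$, and $\sigma_j(\sigma_i\cdots\sigma_1)=(\sigma_i\cdots\sigma_1)\sigma_{j+1}$ if $j<i$. So in a moment which does not contain the index $j$ we may replace $j-1$ by $j$. Every subset of $[n]$ is reached from an initial segment by such steps, which proves (c).
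\end{proof}

Until the end of Section \ref{sec:poly} we fix a spreadable sequence of length $n$. Let $\Omega$ be the GNS vector of $\varphi$; inner products are linear in the second variable. For $I\subset[n]$ put $H(I)=\overline{\cA_I\Omega}$. By spreadability, this space with its vector $\Omega$ and its representations $\iota_i$, $i\in I$, depends only on the ordered set $I$. We may therefore speak of $H(P)$ and of $\iota_p$, $p\in P$, for any totally ordered set $P$ with $|P|\le n$. Relabelling along an increasing map $f\colon P\to P'$ defines an isometry $V_f\colon H(P)\to H(P')$, and
\[
V_f\Omega=\Omega,\qquad V_f\,\iota_p(a)=\iota_{f(p)}(a)V_f,\qquad V_{f'\circ f}=V_{f'}V_f .
\]
For $P\subset P'$ we regard $H(P)$ as a subspace of $H(P')$. The following observation will be used throughout.

\begin{Remark}\label{rem:order}
If $f$ and $f'$ have the same target, then $V_f^*V_{f'}$ depends only on the relative order, including coincidences, of the points $f(p)$ and $f'(p')$. Indeed, it can be computed in $H(\operatorname{im}f\cup\operatorname{im}f')$.
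\end{Remark}

\section{Shuffles and approximate independence}\label{sec:shuffle}

\begin{Lemma}\label{lem:windows}
Let $(\xi_t)$ and $(\eta_t)$, $1\le t\le N$, be vectors such that $\ip{\xi_s}{\xi_t}$, $\ip{\eta_s}{\eta_t}$ and $\ip{\xi_s}{\eta_t}$ depend only on the sign of $t-s$. Let $\xi_W$ denote the mean of the $\xi_t$, $t\in W$.
\begin{enumerate}
\item[(i)] If $W<W'$ are sets of $\ell$ indices, then $\|\xi_W-\xi_{W'}\|^2=\|\xi_1-\xi_2\|^2/\ell$.
\item[(ii)] If $N\ge4\ell$, then $|\ip{\xi_1}{\eta_2}-\ip{\xi_2}{\eta_1}|\le\|\xi_1-\xi_2\|\,\|\eta_1-\eta_2\|/\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both sides of (i) equal $\frac2\ell(\|\xi_1\|^2-\operatorname{Re}\ip{\xi_1}{\xi_2})$. For (ii) choose sets $W_1<W_2<W_3<W_4$ of size $\ell$. Then
\[
\ip{\xi_{W_2}-\xi_{W_4}}{\eta_{W_1}-\eta_{W_3}}=\ip{\xi_2}{\eta_1}-\ip{\xi_1}{\eta_2},
\]
and (i) applies to both factors.
\end{proof}

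Let $R,I,J$ be disjoint finite sets, with total orders on $R\cup I$ and $R\cup J$ which agree on $R$. A \emph{shuffle} is a total order $\omega$ on $R\cup I\cup J$ extending both. For $\xi\in H(R\cup I)$ and $\eta\in H(R\cup J)$ we write $\ip\xi\eta_\omega$ for the inner product in the corresponding space $H(R\cup I\cup J)$.

\begin{Proposition}\label{prop:shuffle}
Suppose that $m=n-|R|\ge4(|I|+|J|)$. For any two shuffles $\omega,\omega'$,
\[
|\ip\xi\eta_\omega-\ip\xi\eta_{\omega'}|\le32\,\frac{\sqrt{|I||J|}}{m}\,\|\xi\|\|\eta\| .
\]
\end{Proposition}

\begin{proof}
Replace each $p\in I\cup J$ by two adjacent points $p^-,p^+$. Each choice of signs in $\{\pm\}^I$ gives a copy of $\xi$. For $p\in I$ let $\xi^p(p^\pm)$ be the mean of those copies which use $p^\pm$, and put $d_p=\|\xi^p(p^+)-\xi^p(p^-)\|$. The copies form a vector-valued function on the cube $\{\pm\}^I$, whose first order Fourier coefficients have the norms $d_p/2$. By Parseval's identity $\sum_pd_p^2\le4\|\xi\|^2$. Define $\eta^q$ and $d_q$ for $q\in J$ in the same way.

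Suppose first that $\omega'$ arises from $\omega$ by exchanging two neighbours $p\in I$ and $q\in J$. By Remark \ref{rem:order}, averaging over the signs of all other points changes neither inner product. These other points, together with $R$, occupy at most $n-m/2-4$ positions. So at the place of the pair $p,q$ we can insert $4\ell$ consecutive positions $t$, where $\ell=\lfloor m/8\rfloor+1$. Apply Lemma \ref{lem:windows}(ii) to the vectors $\xi^p(t)$ and $\eta^q(t)$ obtained by putting $p$, respectively $q$, at $t$. It bounds the difference of the two inner products by $8d_pd_q/m$.

In general, if $\omega\ne\omega'$, then some pair of $\omega$-neighbours is ordered differently by $\omega'$. Such a pair belongs to $I\times J$. Thus $\omega$ is turned into $\omega'$ by exchanges of neighbours, with each pair $(p,q)$ exchanged at most once. The total error is at most
\[
\frac8m\sum_{p\in I}d_p\sum_{q\in J}d_q\le\frac8m\cdot2\sqrt{|I|}\,\|\xi\|\cdot2\sqrt{|J|}\,\|\eta\|.\qedhere
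\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (c) $\Rightarrow$ (d)]
Let $K$ be the set of the last $\lfloor n/2\rfloor$ indices and $m=\lceil n/2\rceil$. We may assume that $I,J$ are nonempty and, by \eqref{eq:holder}, that $x,y$ are polynomials in the variables. Let $b\in\cA_K$ be a contraction and $\zeta=J_\varphi b\Omega\in H(K)$. We have
\[
E(x^*y)-E(x^*)E(y)=E\big((x-Ex)^*(y-Ey)\big).
\]
By Appendix \ref{app} it therefore suffices to estimate $\ip{(x-Ex)\zeta}{(y-Ey)\Omega}$. These two vectors lie in $H(I\cup K)$ and $H(J\cup K)$, and their norms are at most $\|x\|_2$ and $\|y\|_2$.

By Proposition \ref{prop:shuffle} with $R=K$, we may pass to the shuffle $I<J<K$ at the cost of $64\sqrt{|I||J|}\,\|x\|_2\|y\|_2/n$. Put $r=\lfloor m/(2|I|)\rfloor\ge n/(8|I|)$, and define $r'$ likewise from $J$. Below $K$ place $r$ copies of $I$, one after the other, followed by $r'$ copies of $J$. Let $\bar x$ and $\bar y$ be the means of the corresponding copies of $x$ and $y$. By Remark \ref{rem:order} we have $E\bar x=Ex$ and $E\bar y=Ey$, and the inner product for the new shuffle equals
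\[
\ip{(\bar x-E\bar x)\zeta}{(\bar y-E\bar y)\Omega}.
\]
Its modulus is at most $\|\bar x-E\bar x\|_2\|\bar y-E\bar y\|_2$. There is room for $r$ further copies of $I$ inside $K$; let $\hat x\in\cA_K$ be the mean of these copies of $x$. Lemma \ref{lem:windows}(i) gives
\begin{equation}\label{eq:mean}
\|\bar x-E\bar x\|_2^2\le\|\bar x-\hat x\|_2^2\le\frac4r\|x\|_2^2\le\frac{32|I|}{n}\|x\|_2^2 .
\end{equation}
The same holds for $y$. This proves (d) with the constant $64+32$.
\end{proof}

\begin{Remark}\label{rem:limit}
Here is how the infinite theorem follows. Take an infinite spreadable sequence generating $\cA$, with shift $\alpha$. Let $E_m$ and $E_\infty$ be the expectations onto $\cA_{\{m,\dots,2m-1\}}$ and onto the tail algebra. For a polynomial $z$ in the first $k$ variables let $z_m$ be the mean of the $\alpha^{jk}(z)$, $0\le j<\lfloor m/k\rfloor$. By the mean ergodic theorem $z_m$ converges in $\|\cdot\|_2$ to an $\alpha^k$-invariant element. This element lies in the tail algebra, so it is $E_\infty z$, because $E_\infty z_m=E_\infty z$. As in \eqref{eq:mean}, $\|E_mz-z_m\|_2\to0$. Hence $E_mz\to E_\infty z$, and (d) yields $E_\infty(x^*y)=E_\infty(x^*)E_\infty(y)$.

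Using both $k$ and $k+1$ we see that $\alpha$ fixes the tail algebra pointwise. So do the partial shifts, which agree with $\alpha$ there. Adjoining the tail algebra to each variable thus gives a spreadable sequence with the same tail, and the factorization for that sequence is full independence.
\end{Remark}

\section{Independent models generated by a finite sequence}\label{sec:norm}

Both of our models have the following form, in which a finite set $S$ records the variables on which a vector depends.

\begin{Lemma}\label{lem:model}
Let $G_0,\dots,G_k$ be separable Hilbert spaces. For $0\le g\le s<k$ let $\pi_{s,g}$ be a unital normal representation of $\cA_0$ on a closed subspace of $G_s\oplus G_{s+1}$. Put $G=G_0\oplus\dots\oplus G_k\oplus\ell^2$ and
\[
F=\bigoplus_{S\subset\Nset_0\text{ finite}}G\otimes e_S .
\]
For every unit vector $\zeta\in G\otimes e_\emptyset$ there is an independent model on $F$, with the vector state of $\zeta$, having the following property. If $q\notin S$, $|S|=s<k$ and $|S\cap[q]|=g$, then $(G\otimes e_S)\oplus(G\otimes e_{S\cup q})$ reduces $\kappa_q$, and there $\kappa_q$ extends $\pi_{s,g}$.
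\end{Lemma}

\begin{proof}
Extend $\pi_{s,g}$ to $G\oplus G$ by a faithful unital normal representation on the orthogonal complement, which is infinite dimensional. For $s\ge k$ let $\pi_{s,g}$ be any such representation on $G\oplus G$. Define $\kappa_q=\bigoplus_{S\not\ni q}\pi_{|S|,|S\cap[q]|}$. Let $\cM=B(F)$, $\cN=B(G)\otimes1$ and $E(x)=v^*xv\otimes1$, where $v\xi=\xi\otimes e_\emptyset$.

The space $F_I=\bigoplus_{S\subset I}G\otimes e_S$ reduces $\cN$ and all $\kappa_q$, $q\in I$. An increasing map $f$ on $I$ induces a unitary $F_I\to F_{f(I)}$ which fixes $F_\emptyset$, commutes with $\cN$ and carries $\kappa_q$ to $\kappa_{f(q)}$. This gives (M1). For $x,y$ as in (M2), the ranges of $x^*v$ and $yv$ lie in $F_I$ and $F_J$. Since $F_I\ominus F_\emptyset\perp F_J$, we get $v^*xyv=v^*xv\,v^*yv$.
\end{proof}

In particular independent models exist, so Theorem \ref{thm:B} holds whenever its bounds are trivial. From now on $H=H([k])$.

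\begin{Definition}
A \emph{kernel} $X$ assigns to each pair of subsets $T=\{t_1<\dots<t_s\}$ and $T'=\{t'_1<\dots<t'_s\}$ of $[k]$ of equal size an operator $X(T,T')\in B(H)$ with
\[
\iota_{t_i}(a)X(T,T')=X(T,T')\iota_{t'_i}(a)\qquad(1\le i\le s,\ a\in\cA_0).
\]
For $A\subset\{1,\dots,s\}$ put $T_A=\{t_i:i\in A\}$, and let
\[
\widehat X(T,T')=\sum_A(-1)^{s-|A|}X(T_A,T'_A).
\]
We write $\widehat X_s$ for the operator matrix $(\widehat X(T,T'))_{|T|=|T'|=s}$.
\end{Definition}

\begin{Proposition}\label{prop:kernel}
Let $X$ be a kernel with $\widehat X_s\ge0$ for all $s$, $X([k],[k])=1$ and $X(\emptyset,\emptyset)\Omega=\gamma\Omega$, where $\gamma>0$. Then there is an independent model with $\psi^{(k)}\ge\gamma\varphi^{(k)}$.
\end{Proposition}

\begin{proof}
By positivity there are separable Hilbert spaces $G_s$ and operators $Z_T\colon H\to G_{|T|}$ with $Z_T^*Z_{T'}=\widehat X(T,T')$.

Fix $g\le s<k$, and consider all pairs $(T,t)$ with $|T|=s$, $t\in[k]\setminus T$ and $|T\cap[t]|=g$. Define $Y_{T,t}\colon H\to G_s\oplus G_{s+1}$ by $Y_{T,t}\xi=Z_T\xi\oplus Z_{T\cup t}\xi$. Then
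\[
Y_{T,t}^*Y_{T',t'}=\widehat X(T,T')+\widehat X(T\cup t,T'\cup t')=\sum_A(-1)^{s-|A|}X(T_A\cup t,T'_A\cup t').
\]
In each summand $t$ and $t'$ have the same rank, so this operator intertwines $\iota_{t'}$ with $\iota_t$. Hence the row operator $Y=(Y_{T,t})$ has the property that $Y^*Y$ commutes with $\bigoplus_{(T,t)}\iota_t$. Its polar decomposition yields a normal representation $\pi_{s,g}$ on the closure of the range of $Y$, with $\pi_{s,g}(a)Y_{T,t}=Y_{T,t}\iota_t(a)$.

Apply Lemma \ref{lem:model} with the unit vector $\zeta=\gamma^{-1/2}Z_\emptyset\Omega\otimes e_\emptyset$. The operator $Z\xi=\sum_{T\subset[k]}Z_T\xi\otimes e_T$ satisfies $\kappa_q(a)Z=Z\iota_q(a)$ for all $q\in[k]$. By M\"obius inversion, $Z^*Z=\sum_T\widehat X(T,T)=X([k],[k])=1$. So $Z$ identifies $H$ with a subrepresentation of the $k$-fold free product. The component of $\zeta$ in it is $Z^*\zeta=\gamma^{1/2}\Omega$, and the claim follows.
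\end{proof}

For $n\ge2k$ the finite sequence provides a natural kernel $X^0$. Glue two copies of $[k]$ by identifying $t_i$ with $t'_i$, let $R$ be the set of glued points, and let $\ip\xi{X^0(T,T')\eta}$ be the mean of $\ip\xi\eta_\omega$ over all shuffles. The operators $X^0(T,T')$ are contractions, and
\[
X^0(T,T')^*=X^0(T',T),\qquad X^0([k],[k])=1,\qquad X^0(\emptyset,\emptyset)\Omega=\Omega .
\]

\begin{Lemma}\label{lem:almost}
If $n\ge9k3^k$, then $\widehat X^0_s\ge-72k6^k/n$ for all $s$.
\end{Lemma}

\begin{proof}
Put $r=\lfloor n/(2k3^k)\rfloor\ge n/(4k3^k)$. Consider the triples $(T,A,j)$ with $|T|=s$, $A\subset\{1,\dots,s\}$ and $1\le j\le r$; there are at most $3^kr$ of them. For each triple choose an increasing map $[k]\to\mathbb Q$ which sends $t_i$ to $i$ for $i\in A$, and all other points to non-integers not used by any other triple. At most $n$ points occur altogether, so we obtain isometries $V_{T,A,j}$ from $H$ into a common Hilbert space.

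For two different triples, the images have exactly the points of $A\cap A'$ in common. By Proposition \ref{prop:shuffle},
\[
\|V_{T,A,j}^*V_{T',A',j'}-X^0(T_{A\cap A'},T'_{A\cap A'})\|\le64k/n .
\]
For equal triples the left side is at most $2$. Put $z_T=\frac1r\sum_{A,j}(-1)^{|A|}V_{T,A,j}$. Since $\sum_{A\cap A'=B}(-1)^{|A|+|A'|}=(-1)^{s-|B|}$ for each $B$, we obtain
\[
\|z_T^*z_{T'}-\widehat X^0(T,T')\|\le4^s\cdot\frac{64k}{n}+\delta_{T,T'}\frac{2^{s+1}}{r}.
\]
Thus the distance from $\widehat X^0_s$ to the positive matrix $(z_T^*z_{T'})$ is at most
\[
\binom ks4^s\,\frac{64k}{n}+\frac{2^{s+1}}r\le\frac{64k5^k+8k6^k}{n}.\qedhere
\]
\end{proof}

As is customary in semidefinite programming, we remove the defect by adding a small multiple of a strictly positive solution. Let $C_r\le4^r$ be the Catalan numbers. A set $T\subset[k]$ of size $s$ cuts $[k]\setminus T$ into $s+1$ gaps, of sizes $r_0,\dots,r_s\ge0$. Put $\mu(T)=C_{r_0}\cdots C_{r_s}$, and define a kernel by
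\[
X^1(T,T')=\delta_{T,T'}\,\frac{5^{|T|-k}}{\mu(T)}\cdot1_H .
\]

\begin{Lemma}\label{lem:catalan}
We have $X^1([k],[k])=1$, and $\widehat X^1_s\ge20^{-k}$ for all $s$.
\end{Lemma}

\begin{proof}
The first claim is clear. For $D\subset\{1,\dots,s\}$ with complement $A$, define a scalar matrix indexed by the $s$-subsets of $[k]$ by
\[
P_D(T,T')=\delta_{T_A,T'_A}\,\frac{\sqrt{\mu(T)\mu(T')}}{\mu(T_A)} .
\]
It is a direct sum, over the possible values $U$ of $T_A$, of positive rank one matrices of norm $\sum_{T:\,T_A=U}\mu(T)/\mu(U)$. This sum is a product over the gaps of $U$. A gap of size $r$ which receives $j$ points of $T$ contributes $1/C_r$ times the coefficient of $z^r$ in $z^jC(z)^{j+1}$, where $C(z)=\sum C_rz^r$. From $zC(z)^2=C(z)-1$ we get $z^jC(z)^{j+1}\le C(z)$ coefficientwise. Hence $0\le P_D\le1$.

Suppose that $D_1<\{i\}<D_2$. For a fixed value of $t_i$, the weight $\mu$ is the product of a left and a right factor, and $P_{D_1}$, $P_{D_2}$ act on the two corresponding tensor factors. Thus $P_{D_1\cup D_2}=P_{D_1}P_{D_2}=P_{D_2}P_{D_1}$.

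We now use a recursion familiar from the local lemma, compare \cite{Sh}. Put $B_m=\sum_{D\subset\{1,\dots,m\}}(-1/5)^{|D|}P_D$ and $B_{-1}=B_0=1$. Sorting $D$ by its maximal run of consecutive integers ending in $m$ gives
\[
B_m=B_{m-1}+\sum_{j=1}^m(-1/5)^jB_{m-j-1}P_{\{m-j+1,\dots,m\}},
\]
where the two factors of each summand commute. Assume that $B_i\ge\frac12B_{i-1}\ge0$ for $0\le i<m$. Then
\[
0\le B_{m-j-1}P_{\{m-j+1,\dots,m\}}\le B_{m-j-1}\le2^jB_{m-1}.
\]
Since $\sum_{j\text{ odd}}(2/5)^j=10/21$, it follows that $B_m\ge\frac12B_{m-1}$. By induction $B_s\ge2^{-s}$. Regarding $\mu$ as a diagonal matrix, we conclude that
\[
\widehat X^1_s=5^{s-k}\mu^{-1/2}B_s\mu^{-1/2}\otimes 1_H\ge5^{s-k}\,2^{-s}\,4^{s-k}\ge20^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
We may assume $\varepsilon<1$, so that Lemma \ref{lem:almost} applies. By the last two lemmas, $X=(X^0+\varepsilon X^1)/(1+\varepsilon)$ satisfies the hypotheses of Proposition \ref{prop:kernel} with $\gamma\ge1/(1+\varepsilon)\ge1-\varepsilon$. The positive functional $\psi^{(k)}-(1-\varepsilon)\varphi^{(k)}$ has norm $\varepsilon$, which gives the norm estimate.
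\end{proof}

\section{Another model, with polynomial bounds}\label{sec:poly}

The exponential constant above pays for one isometry which intertwines all $k$ variables exactly. For Theorem \ref{thm:B}(ii) it is enough to have an exact intertwiner for each single variable, provided these are close to each other. We obtain them from a variant of Hoeffding's decomposition \cite{Ho}. Put $\ell=\lfloor n/(3k^2)\rfloor$. We may assume $\ell\ge4$, since otherwise the asserted bound exceeds $2$. Then $\ell\ge n/(4k^2)$ and $k(\ell+1)\le n/3$.

\subsection*{The model}
For $s\le k$ let $Q_s$ be an ordered set made of $2s+1$ consecutive blocks, numbered $0,\dots,2s$, of $k\ell$ points each. As $|Q_s|\le n$, we can put $G_s=H(Q_s)$. For $g\le s<k$ let $\partial\colon G_s\to G_{s+1}$ be the isometry induced by the increasing map $Q_s\to Q_{s+1}$ which misses the blocks $2g$ and $2g+1$. Then
\[
\Phi_{s,g}\colon G_{s+1}\to G_s\oplus G_{s+1},\qquad\xi\mapsto\partial^*\xi\oplus(1-\partial\partial^*)\xi,
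\]
is an isometry. On its range put $\pi_{s,g}(a)=\Phi_{s,g}\,\iota_v(a)\,\Phi_{s,g}^*$, where $v$ is the first point of block $2g+1$. We use the model of Lemma \ref{lem:model} with $\zeta=\Omega\otimes e_\emptyset$, where $\Omega\in G_0$.

\subsection*{The decomposition}
Order $[k]\times\{0,\dots,\ell\}$ lexicographically. For $\xi\in H$ and $t\in\{0,\dots,\ell\}^k$ let $\xi(t)$ be the image of $\xi$ under $p\mapsto(p,t_p)$. By multilinearity we may replace each $t_p$ by a real measure on $\{0,\dots,\ell\}$. We need three of them:
\[
e=\delta_0,\qquad u=\frac1\ell\sum_{t=1}^\ell\delta_t,\qquad c=\lambda(e-u),\quad\text{where }\lambda=\sqrt{\frac{\ell-1}{\ell+1}}.
\]
Let $\eta,\xi\in H$. Single out one coordinate and fix, for each of the two vectors, measures in all other coordinates. Write $[\nu,\nu']$ for the inner product of $\eta$ and $\xi$ with $\nu$ and $\nu'$ in the chosen coordinate. By Remark \ref{rem:order}, $[\delta_s,\delta_t]$ takes only three values $\beta_+,\beta_0,\beta_-$, for $s<t$, $s=t$ and $s>t$. With $h=\beta_0-\frac12(\beta_++\beta_-)$ one computes $[u,u]=\beta_0-(1-\frac1\ell)h$ and $[c,c]=(1-\frac1\ell)h$. Therefore
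\begin{align}
[e,e]&=[u,u]+[c,c],\label{eq:h1}\\
\tfrac12(\beta_++\beta_-)&=[u,u]-\tfrac1{\ell-1}[c,c],\label{eq:h2}\\
[c,e]&=\tfrac{\ell}{\sqrt{\ell^2-1}}[c,c]+\tfrac\lambda2(\beta_+-\beta_-).\label{eq:h3}
\end{align}

For disjoint $S,D\subset[k]$ let $\xi_S^D$ be the vector with $c$ in the coordinates of $S$, $e$ in those of $D$, and $u$ elsewhere. Put $\xi_S=\xi_S^\emptyset$. Repeated use of \eqref{eq:h1} gives
\begin{equation}\label{eq:parseval}
\ip{\eta^D_S}{\xi_S^D}=\sum_{T\subset D}\ip{\eta_{S\cup T}}{\xi_{S\cup T}},\qquad\text{in particular}\quad\ip\eta\xi=\sum_{S}\ip{\eta_S}{\xi_S}.
\end{equation}

The vector $\xi_S$ involves only the points $(p,t)$ with $t\ge1$ or $p\in S$. We map these points increasingly into $Q_{|S|}$ as follows. Let $g=|S\cap[p]|$. If $p\in S$, then $(p,t)$ goes to the $(t+1)$-th point of block $2g+1$. If $p\notin S$, it goes to the $(p\ell+t)$-th point of block $2g$. Denote the induced isometry by $j_S$, and define maps $H\to F$ by
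\[
Z\xi=\sum_{S\subset[k]}j_S\xi_S\otimes e_S,\qquad
Z_q\xi=\bigoplus_{S\subset[k]\setminus\{q\}}\Phi_{|S|,|S\cap[q]|}\,j_{S\cup q}\,\xi_S^{\{q\}}\qquad(q\in[k]).
\]
The summand of $Z_q\xi$ with index $S$ is placed in the components $e_S$ and $e_{S\cup q}$. By \eqref{eq:parseval} all these maps are isometries. By construction $\kappa_q(a)Z_q=Z_q\iota_q(a)$. Since $c$ has total mass zero, $Z\Omega=\zeta$.

\begin{Lemma}\label{lem:close}
For all $q\in[k]$ we have $\|Z^*Z_q-1\|\le\theta:=88k^2/n$.
\end{Lemma}

\begin{proof}
Let $\eta,\xi\in H$ be unit vectors. For $S\not\ni q$ let $\partial$ be the isometry belonging to $s=|S|$ and $g=|S\cap[q]|$. The map $j_{S\cup q}$ puts all points $(q,t)$ into block $2g+1$, which $\partial$ misses. As $c$ has mass zero, Remark \ref{rem:order} gives $\partial^*j_{S\cup q}\eta_{S\cup q}=0$. Hence
\begin{equation}\label{eq:two}
\ip{Z\eta}{Z_q\xi}=\sum_{S\not\ni q}\ip{\partial j_S\eta_S}{j_{S\cup q}\xi_S^{\{q\}}}+\sum_{S\not\ni q}\ip{\eta_{S\cup q}}{\xi_S^{\{q\}}}.
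\end{equation}

A term of the second sum is $[c,e]$ in the coordinate $q$. There is room to enlarge this coordinate to $4\ell$ positions, so Lemma \ref{lem:windows}(ii) applies. When it is used for $\xi$, the squared distance of two copies is $\frac{2\ell}{\ell-1}\|\xi_{S\cup q}\|^2$, and likewise for $\eta$. Thus $|\beta_+-\beta_-|\le\frac2{\ell-1}\|\eta_{S\cup q}\|\|\xi_{S\cup q}\|$. By \eqref{eq:h3} and \eqref{eq:parseval}, the second sum differs from $\sum_{S\ni q}\ip{\eta_S}{\xi_S}$ by at most $\ell^{-2}+(\ell-1)^{-1}\le2/\ell$.

For the first sum let $D=D(S)$ be the largest interval of $[k]\setminus S$ with maximum $q$. The maps underlying $\partial j_S$ and $j_{S\cup q}$ agree on the points $(p,t)$ with $p\notin D$. For $p\in D$ the first one uses block $2g+2$, and the second one uses the blocks $2g$ and $2g+1$. So the term with index $S$ equals $\ip{\eta_S^D}{\xi_S^D}_\omega$ for a shuffle $\omega$ of two copies of $D$, relative to $R=([k]\setminus D)\times\{0,\dots,\ell\}$. Here $n-|R|\ge2n/3\ge8k$. By Proposition \ref{prop:shuffle}, at the cost of $\frac{48k}{n}\|\eta_S^D\|\|\xi_S^D\|$ we may replace this term by its mean over the $2^{|D|}$ shuffles in which the two copies of each $p\in D$ are neighbours. Applying \eqref{eq:h2} in each coordinate of $D$, we find that this mean is
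\[
\ip{\eta_S}{\xi_S}+\sum_{\emptyset\ne T\subset D}\Big(\frac{-1}{\ell-1}\Big)^{|T|}\ip{\eta_{S\cup T}}{\xi_{S\cup T}} .
\]
A pair $(S,T)$ with $q\notin S$ and $T\subset D(S)$ is determined by $U=S\cup T$ and $|T|$, because $T$ consists of the $|T|$ largest elements of $U$ not exceeding $q$. After summation over $S$, the terms with $T\ne\emptyset$ therefore contribute at most $\sum_{j\ge1}(\ell-1)^{-j}\le2/\ell$. For the same reason \eqref{eq:parseval} gives $\sum_S\|\xi_S^{D(S)}\|^2\le k+1$, and likewise for $\eta$.

Altogether \eqref{eq:two} differs from $\ip\eta\xi$ by at most $4/\ell+48k(k+1)/n\le88k^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Both sequences are spreadable, so we may assume that all indices lie in $[k]$. Put $P=ZZ^*$ and $P_q=Z_qZ_q^*$. By Lemma \ref{lem:close}, both $\|(1-P)Z_q\|^2$ and $\|(1-P_q)Z\|^2$ are at most $2\theta$. For a contraction $a$, the operator $\kappa_q(a)$ commutes with $P_q$, so
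\[
\kappa_q(a)Z=Z_q\iota_q(a)Z_q^*Z+(1-P_q)\kappa_q(a)(1-P_q)Z .
\]
This implies
\begin{equation}\label{eq:leak}
\|(1-P)\kappa_q(a)Z\|\le2\sqrt{2\theta},\qquad\|Z^*\kappa_q(a)Z-\iota_q(a)\|\le4\theta .
\end{equation}
Insert $1=P+(1-P)$ between consecutive factors $\kappa$ in $Z^*\kappa_{i_1}(a_1)\cdots\kappa_{i_d}(a_d)Z$. The term without $1-P$ is within $4d\theta$ of $\iota_{i_1}(a_1)\cdots\iota_{i_d}(a_d)$. Group the other terms by the first and the last place where $1-P$ occurs. There are $d(d-1)/2$ groups. By the first inequality in \eqref{eq:leak} and its adjoint, the sum of each group has norm at most $8\theta$. The total error is at most $4d^2\theta$. Evaluating at $\Omega$ and using $Z\Omega=\zeta$ completes the proof.
\end{proof}

\begin{Remark}
Sections \ref{sec:norm} and \ref{sec:poly} use only the spaces $H(P)$. Hence Theorem \ref{thm:B} remains true if the given normal state $\varphi$ is not faithful.
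\end{Remark}

\section{Some concrete examples}\label{sec:ex}

Examples \ref{ex:sharp}, \ref{ex:notbraid} and \ref{ex:burau} prove the remaining assertions of Theorems \ref{thm:A} and \ref{thm:B}. A classical sequence $(X_i)$ is identified with the embeddings $\iota_i(f)=f(X_i)$.

\begin{Example}[\emph{Optimality of the rates}]\label{ex:sharp}
Let $X_0,\dots,X_{n-1}$ be independent standard Gaussian variables conditioned to have sum zero. This sequence is exchangeable. Given $n-m$ of the variables, the other $m$ have the covariances $\delta_{ij}-1/m$. For disjoint sets $I,J$ among these, put $x=\sum_{i\in I}X_i$ and $y=\sum_{j\in J}X_j$. Then $\|x\|_2^2\le|I|$ and $\|y\|_2^2\le|J|$, so
\[
\|E(xy)-E(x)E(y)\|_1=\frac{|I||J|}{m}\ge\frac{\sqrt{|I||J|}}{n}\|x\|_2\|y\|_2 .
\]
Truncating $x$ and $y$ shows that the constant in Theorem \ref{thm:A}(d) is at least $1$. Conditioning on a different set of the remaining variables would not help.

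Next let $(X_i)$ be a uniformly random ordering of the $n$-th roots of unity, and $a(z)=z$. Then $\varphi(\iota_0(a)^*\iota_1(a))=-1/(n-1)$. In every independent model,
\[
\psi(\kappa_0(a)^*\kappa_1(a))=\psi\big(E(\kappa_0(a))^*E(\kappa_0(a))\big)\ge0 .
\]
So the error in Theorem \ref{thm:B} is at least $1/(n-1)$, already for $k=d=2$.
\end{Example}

\begin{Example}[\emph{Spreadable, but not braidable}]\label{ex:notbraid}
Let $n\ge3$, and let $(u_0,\dots,u_{n-1})$ be uniformly distributed among the tuples of cube roots of unity with
\[
u_0u_1=u_2\cdots u_{n-1}.
\]
Any $n-1$ of the $u_i$ are independent and uniform, so the sequence is spreadable. Suppose that a sequence with this distribution is braidable in some probability space. By faithfulness the $u_i$ are again commuting unitaries of order three satisfying the displayed relation. Applying $\rho(\sigma_1)$ and $\rho(\sigma_2)$ to that relation, with the rules from Section \ref{sec:sym}, gives
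\[
\rho(\sigma_1)\colon u_0\mapsto u_1\mapsto u_0,\qquad\rho(\sigma_2)\colon u_1\mapsto u_2\mapsto u_2^2u_1^{-1}\ne u_1 .
\]
So both automorphisms preserve the finite group generated by the $u_i$. On this group $\rho(\sigma_1)^2$ is trivial and $\rho(\sigma_2)^2$ is not. This is impossible, since $\sigma_2=(\sigma_1\sigma_2)\sigma_1(\sigma_1\sigma_2)^{-1}$.
\end{Example}

\begin{Example}[\emph{Gaussian variables from the Burau representation}]\label{ex:burau}
Let $c\ne1$ be a complex number. On a vector space with basis $v_0,\dots,v_{n-1}$ consider the Hermitian form with $\ip{v_i}{v_i}=1$ and $\ip{v_i}{v_j}=c$ for $i<j$. Put $r=(1-c)/(1-\bar c)$. The Burau representation of $\Bset_n$ is given by
\[
\sigma_iv_{i-1}=v_i,\qquad\sigma_iv_i=rv_{i-1}+(1-r)v_i,\qquad\sigma_iv_j=v_j\quad(j\ne i-1,i).
\]
It preserves the form, a fact which goes back to Squier \cite{Sq}. Indeed, inner products with the other $v_j$ are unchanged because the coefficients have sum one, and $r(1-\bar c)=1-c$ with $|r|=1$ gives $\ip{v_i}{\sigma_iv_i}=c$ and $\ip{\sigma_iv_i}{\sigma_iv_i}=1$.

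Take $c=\mathrm i/n$. The form is positive definite by diagonal dominance. Let $\Gamma_1,\Gamma_2,\dots$ be independent standard complex Gaussian processes over this Hilbert space, and put $Y_i=(\Gamma_m(v_i))_{m\ge1}$. The group $\Bset_n$ acts on the underlying probability space by measure-preserving maps, and $(Y_0,\dots,Y_{n-1})$ is braidable. Almost surely
\[
\frac1M\sum_{m=1}^M\overline{\Gamma_m(v_0)}\,\Gamma_m(v_1)\longrightarrow c\notin\mathbb R .
\]
Hence the laws of $(Y_0,Y_1)$ and $(Y_1,Y_0)$ are mutually singular. In particular the sequence is not exchangeable, and the law of $(Y_0,Y_1)$ has norm distance at least $1$ from every symmetric law, however large $n$ is.
\end{Example}

\begin{Remark}\label{rem:fixed}
For infinite sequences, the braided Hewitt--Savage law of \cite{GK} allows one to condition on the fixed point algebra of $\rho$. For finite sequences this fails. In Example \ref{ex:burau} take $c=\frac12+\mathrm iy$, with the least $y>0$ for which the form is degenerate, and divide by the null space. Then $\sum a_jv_j=0$ for some $(a_j)\ne0$. If $\sum a_j$ were zero, the inner product with $v_i$, for the first $i$ with $a_i\ne0$, would give $(1-c)a_i=0$. So $\sum a_j\ne0$. The expectation onto the fixed point algebra takes the same value on all $\Gamma_1(v_j)$, and this value must therefore be $0$. But the covariance $c$ has modulus at least $\frac12$, for every $n$.
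\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Start from the sequence $(Y_i)$ of Example \ref{ex:burau}. Approximate a set separating the laws of $(Y_0,Y_1)$ and $(Y_1,Y_0)$ by a finite union of rectangles. This gives a braidable sequence $X_i=f(Y_i)$ with values in a finite set $\Sigma$, each of positive probability, and a function $g\colon\Sigma^2\to\{0,1\}$ with
\[
\mathbb P\big(g(X_0,X_1)=1\big)-\mathbb P\big(g(X_1,X_0)=1\big)\ge\tfrac12 .
\]
We make $g$ visible in a fourth moment. In $\cB=M_2^{\otimes\Sigma}$ let $s_x$ be the first Pauli matrix at the site $x$, and let $r_y$ be the product of the third Pauli matrices at all sites $x$ with $g(x,y)=1$. Then $s_xr_ys_xr_y=(-1)^{g(x,y)}$. Put $\cA_0=\cB\otimes\mathbb C^\Sigma$ and $\iota_i(b\otimes h)=b\otimes h(X_i)\in\cB\otimes L^\infty$, with the product trace. This sequence is braidable, with $\Bset_n$ acting trivially on $\cB$. Let $p_x$ be the minimal projections of $\mathbb C^\Sigma$, and consider the unitaries $U=\sum_xs_x\otimes p_x$ and $V=\sum_yr_y\otimes p_y$. Then
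\[
m_{ij}:=\varphi\big(\iota_i(U)\iota_j(V)\iota_i(U)\iota_j(V)\big)=\mathbb E\,(-1)^{g(X_i,X_j)},\qquad|m_{01}-m_{10}|\ge1 .
\]

Let $(\kappa_i)$ be an infinite spreadable random sequence from $(\cA_0,\varphi_0)$ to $(\cM,\psi)$. Suppose that all the moments named in the theorem agree with those of $(\iota_i)$ up to $\epsilon\le1$. By Appendix \ref{app} we may assume that $\psi$ is a trace. Fix $\{i,j\}=\{0,1\}$, and write
\[
\alpha=\kappa_i|_\cB,\qquad\beta=\kappa_j|_\cB,\qquad P_x=\kappa_i(1\otimes p_x),\qquad Q_y=\kappa_j(1\otimes p_y).
\]
We consider families $z=(z_{xy})_{x,y\in\Sigma}$ in $\cM$, with entrywise operations and the norm $(\sum_{x,y}\|z_{xy}\|_2^2)^{1/2}$. We write $z\approx z'$ if the norm of $z-z'$ is at most an absolute constant times $\sqrt\epsilon$. This relation is preserved by adjoints, and by multiplication with families of contractions on either side. Put $e=(P_xQ_y)$, so that $\sum e_{xy}e_{xy}^*=1$.

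For signs $\tau_x,\tau'_y$, the symmetries $\sum\tau_xP_x$ and $\sum\tau'_yQ_y$ have a commutator of squared $2$-norm at most $2\epsilon$, by the hypothesis on fourth moments. Averaging over all signs gives $e\approx e^*$.

Let $w=\int\alpha(b)\beta(b)^*\,db$, with Haar measure on the unitary group of $\cB$. Then $w$ is a contraction and $\alpha(b)w=w\beta(b)$ for all $b\in\cB$. The hypothesis on second moments gives $\|1-w\|_2\le\sqrt{2\epsilon}$. Consequently $e\approx(P_xwQ_y)$ and $e\approx we$.

Now let $b=(b_{xy})$ be any family of unitaries in $\cB$. Since $\alpha(b_{xy})P_xwQ_y=P_xwQ_y\beta(b_{xy})$, we have $\alpha(b)e\approx e\beta(b)$. Taking adjoints, replacing $b$ by $b^*$ and using $e\approx e^*$, we get $\beta(b)e\approx e\alpha(b)$. It follows that also
\[
\alpha(b)e\approx\alpha(b)we=w\beta(b)e\approx we\,\alpha(b)\approx e\,\alpha(b).
\]
For the families $s=(s_x)$ and $r=(r_y)$ we obtain
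\[
\kappa_i(U)e=\alpha(s)e\approx e\,\alpha(s),\qquad\kappa_j(V)e\approx\kappa_j(V)e^*=\beta(r)e^*\approx e\,\alpha(r).
\]
Hence $W=\kappa_i(U)\kappa_j(V)\kappa_i(U)\kappa_j(V)$ satisfies $We\approx e\,\alpha(srsr)=(-1)^ge$, and
\[
\psi(W)=\sum_{x,y}\psi(e_{xy}^*We_{xy})=\sum_{x,y}(-1)^{g(x,y)}\psi(P_xQ_y)+O(\sqrt\epsilon).
\]
As the sequence $(\kappa_i)$ is infinite, Lemma \ref{lem:windows}(ii) with $\ell\to\infty$ shows that $\psi(P_xQ_y)$ is the same for $(i,j)=(0,1)$ and $(i,j)=(1,0)$. Therefore $1\le|m_{01}-m_{10}|=O(\sqrt\epsilon)$, with an absolute constant. This bounds $\epsilon$ from below.
\end{proof}

\appendix
\section{Operator algebraic background}\label{app}

Let $(\cA,\varphi)$ be a probability space, with GNS vector $\Omega$ and modular conjugation $J_\varphi$. By Takesaki's theorem \cite[IX, Theorem 4.2]{Ta}, a von Neumann subalgebra $\cN$ admits a $\varphi$-preserving conditional expectation $E$ if and only if it is invariant under the modular group. In particular all the algebras $\cA_I$ do. In this case the modular group restricts to that of $\varphi|_\cN$, and the projection $x\Omega\mapsto E(x)\Omega$ commutes with $J_\varphi$. If $\varphi_0$ is a trace, it follows that the range of each random variable lies in the centralizer of $\varphi$. Then $\varphi$ is a trace on the algebra generated by the sequence.

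We use the norms
\[
\|z\|_2=\|z\Omega\|,\qquad\|z\|_1=\sup\{|\ip{J_\varphi b\Omega}{z\Omega}|:b\in\cA,\ \|b\|\le1\}.
\]
For a trace, $\|z\|_1=\varphi(|z|)$. If $z\in\cN$, then $b$ may be replaced by $E(b)$, so it suffices to take the supremum over $b\in\cN$. Finally, $zJ_\varphi b\Omega=J_\varphi bJ_\varphi z\Omega$ implies
\begin{equation}\label{eq:holder}
\|zJ_\varphi b\Omega\|\le\|b\|\,\|z\|_2,\qquad\|x^*y\|_1\le\|x\|_2\|y\|_2 .
\end{equation}

\end{document}
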